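\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{invariant}{Invariant $\mathcal{I}$}

\newcommand{\tow}{\operatorname{tow}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inv}{\mathcal{I}}

\begin{document}

\title{The Maker--Breaker Game: \\
Proving the Neighborhood Conjecture on Hypergraphs of Tower Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{Maker--Breaker game}, two players take turns claiming the vertices of a hypergraph. \emph{Maker} tries to claim a whole edge, and \emph{Breaker} tries to prevent this.
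Beck's Neighborhood Conjecture, in its surviving form, asserts that for some $c>1$ Breaker wins on every $k$-uniform hypergraph of maximum degree at most $c^k$.
Beck proved results of this kind for almost disjoint hypergraphs with $2^{O(k^2)}$ edges.
We prove the conjecture for all hypergraphs whose number of edges is bounded by a tower of exponentials in $k$ of any fixed height, with $c$ depending on the height.
More generally, we give an algorithm for Breaker that wins on every $k$-uniform hypergraph with $n$ edges and maximum degree $D$ whenever $k\ge 5^{\log^* n+2}\lceil\log_2 (kD)\rceil$.
The conjecture with no restriction on the size is not settled here.
\end{abstract}

\section{Introduction}
\label{section:intro}

This paper studies a game in which one player tries to occupy some set from a given family, while the other tries to place a piece of his own in every set. The following situation is an example.

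\emph{An archive stores each of its files on many servers, and each server holds a limited number of files. An intruder takes over one server every night. Every morning the operator secures one of the remaining servers for good. A file is lost if the intruder takes over all of its copies. The archive keeps growing, but the load on each server stays the same. Does the operator have to keep increasing the number of copies?}

It is conjectured that she does not. We show that if she does, then the required growth is extremely slow.

\paragraph{The problem.}
Let $H(V,E)$ be a finite hypergraph with $n=|E|$ edges. It is \emph{$k$-uniform} if all its edges have $k$ vertices. The \emph{degree} of a vertex is the number of edges containing it.

In the \emph{Maker--Breaker game} on $H$, the players alternately claim a \emph{free} (that is, unclaimed) vertex until none is left. Maker wins if he claims all the vertices of some edge, and otherwise Breaker wins. We let Maker move first, which is the harder case for Breaker.

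Erd\H{o}s and Selfridge \cite{ES} proved that Breaker wins on every $k$-uniform hypergraph with fewer than $2^{k-1}$ edges, and that this bound is sharp. It is the game version of the union bound for $2$-coloring a hypergraph. For colorings, the Local Lemma \cite{EL} replaces the number of edges by a local parameter. Beck \cite[Open Problem 9.1]{BeckBook} asked whether the same can be done for the game.

\begin{conjecture}[Neighborhood Conjecture, weak form]
\label{conj}
There is a constant $c>1$ such that for every $k\ge2$, Breaker wins on every $k$-uniform hypergraph of maximum degree at most $c^k$.
\end{conjecture}

\paragraph{Previous approaches.}
The strongest form of Beck's conjecture was refuted by Gebauer \cite{Geb}. Gebauer, Szab\'o and Tardos \cite{GST} then constructed Maker wins of maximum degree $O(2^k/k)$. These examples leave Conjecture \ref{conj} intact.

In the positive direction, the pairing strategy of Hales and Jewett \cite{HJ} wins on hypergraphs of any size, provided that the maximum degree is at most $k/2$. The published results we know of that reach exponential degree all restrict the size. The closest one is Beck's \emph{big game--small game} decomposition \cite{BeckBook}, which moves dangerous edges out of a global potential game and into small separate games. It handles exponential degrees in almost disjoint hypergraphs (where two edges share at most one vertex) with $2^{O(k^2)}$ edges.

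The same decomposition underlies the algorithmic Local Lemma of Beck \cite{BeckLLL} and Alon \cite{Alon}. There, a first phase breaks the dangerous edges into small components, and the phase is repeated inside each component. We use this idea, together with their method of counting connected sets of far-apart edges.

\paragraph{Motivating example.}
The following informal example shows why repeating the phase is harder in a game. Suppose that Breaker has confined the dangerous edges to small regions, and defends each region separately. In each region he can prevent a long chain of very dangerous edges, but he may have to concede a short one. Maker collects a short chain in each of many nearby regions, and only afterwards plays in the gaps between them. The regions merge, and the short chains become a long chain that Breaker has never defended.

An algorithm for the Local Lemma finishes one phase before it starts the next. Breaker cannot do so, since Maker decides when each region appears. He must therefore start defending a chain before he knows whether it will lie in a single region.

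\paragraph{Our contributions.}
Define $\tow_0(x)=x$ and $\tow_{i+1}(x)=2^{\tow_i(x)}$. Let $\log^* n$ be the least $L\ge1$ such that $n\le\tow_L(1)$.

\begin{theorem}
\label{thm:main}
Let $L$ and $\lambda$ be positive integers, and let $H$ be a hypergraph such that
\begin{enumerate}[(a)]
\item every edge has at least $5^{L+2}\lambda$ vertices,
\item every edge intersects at most $2^\lambda$ edges, itself included, and
\item there are at most $\tow_L(\lambda)$ edges.
\end{enumerate}
Then Breaker wins on $H$.
\end{theorem}

\begin{corollary}
\label{cor:tower}
For every $h\ge1$ there is a constant $c_h>1$ such that for every $k\ge2$, Breaker wins on every $k$-uniform hypergraph of maximum degree at most $c_h^k$ with at most $\tow_h(k)$ edges.
\end{corollary}

No assumption is made on the sizes of the intersections between edges. The exponential order of the degree is best possible, since Maker wins on a $k$-uniform hypergraph with $2^{k-1}$ edges \cite{ES}. The constant $c_h$ tends to $1$ as $h$ grows, so we fall short of Conjecture \ref{conj} itself. However, no family of hypergraphs whose size is bounded by a fixed tower can refute it.

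Our argument resembles the proof by Marcus and Peleg \cite{MP} of the $3/5$ conjecture for the domination game on forests, which builds on the weighting method of Bujt\'as \cite{Bujtas}. They keep the value of a vertex separate from its color, decompose an auxiliary graph into \emph{boxes} after every move, and play greedily for gain while preserving an invariant on the boxes. We use several layers of values at once. The values are of Erd\H{o}s--Selfridge type, and the boxes consist of configurations that Maker may complete later. A configuration enters a box as soon as half of its edges come near the dangerous edges of the previous layer. This is early enough to defend it, and late enough to keep the boxes small.

Section \ref{section:notation} defines levels, colors and values. Section \ref{section:algorithm} presents Breaker's algorithm, and Section \ref{section:analysis} proves Theorem \ref{thm:main}. Section \ref{section:applications} derives Corollary \ref{cor:tower} and other consequences, and Section \ref{section:conclusions} discusses what remains open. The proofs use no external results.

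\section{Notation and Preliminaries}
\label{section:notation}

From here to the end of Section \ref{section:analysis}, we fix $L$, $\lambda$ and $H$ as in Theorem \ref{thm:main}, and put $\Delta=2^\lambda$.

\paragraph{Distances between edges.}
Let $\Gamma$ be the graph on $E$ in which two distinct edges of $H$ are adjacent if they intersect. The word \emph{edge} always refers to an edge of $H$. Distances between edges, and connectivity of sets of edges, refer to $\Gamma$. For $X,Y\subseteq E$, let $\dist(X,Y)$ be the least distance between a member of $X$ and a member of $Y$.

A \emph{lazy walk} in $\Gamma$ is a walk that may stay in place at any step. By assumption (b), at most $\Delta^r$ lazy walks of length $r$ start at a given edge.

\begin{observation}
\label{obs:ball}
At most $\Delta^r$ edges are within distance $r$ of a given edge.
\end{observation}

\paragraph{Parameters.}
The algorithm has \emph{levels} $1,\dots,L$. Their parameters are defined from level $L$ down to level $1$. Start with $R_L=2L+1$ and $a_L=1$. Given $R_\ell$ and $a_\ell$, put
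\[
m_\ell=R_\ell a_\ell,\qquad h_\ell=\lceil a_\ell/2\rceil,\qquad q_\ell=\Delta^{m_\ell},\qquad t_\ell=14\lambda R_\ell,
\]
and if $\ell\ge2$, put
\[
R_{\ell-1}=4R_\ell+2L+1,\qquad a_{\ell-1}=q_\ell h_\ell .
\]
Note that $m_\ell\ge 2L+1\ge3$ for every $\ell$.

\begin{claim}
\label{claim:parameters}
The parameters have the following properties.
\begin{enumerate}[(a)]
\item Every edge has more than $t_1+\dots+t_L$ vertices.
\item $n\le q_1$.
\item $q_\ell\,(2m_\ell+2\ell+h_\ell)\le m_{\ell-1}$ for $2\le\ell\le L$.
\end{enumerate}
\end{claim}
\begin{proof}
Solving the recursion gives $R_\ell=(2L+1)(4^{L-\ell+1}-1)/3$, so $\sum_\ell R_\ell<(2L+1)4^{L+1}/9$. Over the positive integers, $(2L+1)(4/5)^L$ is largest at $L=4$, where it is less than $4$. Hence
\[
\sum_{\ell=1}^L t_\ell<\frac{56}{9}(2L+1)4^L\lambda<\frac{224}{9}\,5^L\lambda<5^{L+2}\lambda,
\]
which gives (a).

For (b), we have $q_L\ge2^\lambda$ and $q_{\ell-1}\ge 2^{a_{\ell-1}}\ge2^{q_\ell}$. Therefore $q_1\ge\tow_L(\lambda)\ge n$.

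For (c), use $2m_\ell\le4R_\ell h_\ell$ and $2\ell+h_\ell\le(2L+1)h_\ell$. The left-hand side is then at most $q_\ell h_\ell R_{\ell-1}=m_{\ell-1}$.
\end{proof}

\paragraph{Vertex level, edge color and edge value.}
An edge is \emph{alive} if Breaker has claimed none of its vertices, and \emph{dead} otherwise. In addition, an edge may be colored \emph{$\ell$-critical} for some of the levels $\ell$. Initially no edge is critical for any level.

\begin{definition}
\label{def:levels}
The following notions are updated after every move.
\begin{itemize}
\item The \emph{level} of a vertex is $1$ if it lies in no critical edge. Otherwise it is $\ell+1$, where $\ell$ is the largest level such that the vertex lies in an $\ell$-critical edge.
\item An \emph{$\ell$-move} is a move in which Maker claims a vertex whose level just before the move is $\ell$. The number of $\ell$-moves made so far in the edge $e$ is denoted by $c_\ell(e)$.
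\item An edge $e$ becomes \emph{$\ell$-critical} when $c_\ell(e)$ reaches $t_\ell$, provided that $e$ is alive at that time. It then remains $\ell$-critical for the rest of the game, even if it later dies.
\end{itemize}
\end{definition}

The algorithm will ensure that no edge becomes $L$-critical, so all levels will stay in $\{1,\dots,L\}$. All vertices of an $\ell$-critical edge have level greater than $\ell$, so no further $\ell$-move is made in such an edge. This gives the next observation.

\begin{observation}
\label{obs:counts}
If $e$ is $\ell$-critical, then $c_\ell(e)=t_\ell$. If $e$ is alive and not $\ell$-critical, then $c_\ell(e)<t_\ell$.
\end{observation}

\begin{definition}
The \emph{$\ell$-value} of an edge $e$ is
\[
p_\ell(e)=
\begin{cases}
0 & \text{if $e$ is dead and not $\ell$-critical},\\
2^{\,c_\ell(e)-t_\ell} & \text{otherwise}.
\end{cases}
\]
\end{definition}

Thus $0\le p_\ell(e)\le1$, and $p_\ell(e)=1$ exactly when $e$ is $\ell$-critical.

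\begin{observation}
\label{obs:values}
An $\ell$-move at $y$ doubles the $\ell$-value of every edge containing $y$, and none of these edges was $\ell$-critical before the move. It changes no other value, at any level.

A move of Breaker at $x$ sets $p_\ell(e)=0$ for every level $\ell$ and every edge $e\ni x$ that is not $\ell$-critical. It changes no other value, and it creates no critical edge.
\end{observation}

\paragraph{Targets.}
Breaker does not try to prevent critical edges at the early levels. He only prevents many of them from appearing close together.

\begin{definition}
An \emph{$\ell$-target} is a set $X$ of exactly $a_\ell$ edges such that
\begin{enumerate}
\item any two edges of $X$ are at distance at least $2\ell$, and
\item $X$ is contained in a connected set of at most $m_\ell$ edges, called a \emph{hull} of $X$.
\end{enumerate}
Its \emph{value} is $p(X)=\prod_{e\in X}p_\ell(e)$. It is \emph{lost} if all its edges are $\ell$-critical, that is, if $p(X)=1$.
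\end{definition}

The family of $\ell$-targets depends only on $H$, and targets of different levels are treated as different objects. The edges of a target are pairwise disjoint. Since $a_L=1$, the $L$-targets are exactly the single edges.

\begin{claim}
\label{claim:count}
Every edge belongs to at most $\Delta^{3m_\ell}$ $\ell$-targets.
\end{claim}
\begin{proof}
Consider a connected set of at most $m_\ell$ edges that contains $e$. Traversing a spanning tree shows that it is the set visited by some lazy walk of length $2m_\ell$ from $e$. Hence there are at most $\Delta^{2m_\ell}$ such sets. Each of them has at most $2^{m_\ell}\le\Delta^{m_\ell}$ subsets.
\end{proof}

\section{The algorithm}
\label{section:algorithm}

\subsection{Outline}

Breaker's goal is that no target, of any level, is ever lost. After each move of Maker he updates his view of the position in two phases.
\begin{itemize}
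\item {\bf Phase 1:} He determines which targets need to be defended. These are called \emph{awake}.
\item {\bf Phase 2:} He partitions the awake targets of each level into \emph{boxes}.
\end{itemize}
A move of Maker increases values in at most one box, and Breaker answers with a move of maximum gain for that box. Success at level $\ell-1$ will keep the boxes of level $\ell$ small, and small boxes will ensure success at level $\ell$.

\subsection{Phase 1: Waking targets}

\begin{definition}
Every edge is \emph{$1$-exposed}. For $\ell\ge2$, an edge is \emph{$\ell$-exposed} if it is within distance $1$ of an $(\ell-1)$-critical edge. An $\ell$-target is \emph{awake} if at least $h_\ell$ of its edges are $\ell$-exposed.
\end{definition}

Exposed edges stay exposed, and awake targets stay awake. All $1$-targets are awake from the start. For $\ell\ge2$, no $\ell$-target is awake at the start, and $\ell$-targets can wake only as the result of an $(\ell-1)$-move.

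A vertex of level $\ell\ge2$ lies in an $(\ell-1)$-critical edge, so every edge containing it is $\ell$-exposed. Consequently, we have the following.

\begin{observation}
\label{obs:exposed}
If $e$ is not $\ell$-exposed, then $c_\ell(e)=0$. In particular, a lost target is awake.
\end{observation}

\begin{claim}
\label{claim:wake}
At the moment when an $\ell$-target $X$ becomes awake (the start of the game, if $\ell=1$), its value satisfies $p(X)\le\Delta^{-7m_\ell}$.
\end{claim}
\begin{proof}
We show that at least $a_\ell/2$ edges of $X$ have $c_\ell(e)=0$ at that moment. For $\ell=1$, all of them do. For $\ell\ge2$, at most $h_\ell-1$ edges of $X$ were $\ell$-exposed before the move that woke $X$. The other edges, of which there are at least $a_\ell-h_\ell+1>a_\ell/2$, had $c_\ell(e)=0$ by Observation \ref{obs:exposed}. The move is an $(\ell-1)$-move, so it does not change $c_\ell$.

Each such edge has $\ell$-value at most $2^{-t_\ell}$, and every edge has $\ell$-value at most $1$. Hence $p(X)\le2^{-t_\ell a_\ell/2}=\Delta^{-7m_\ell}$.
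\end{proof}

\subsection{Phase 2: Box decomposition}

\begin{definition}
Two awake $\ell$-targets $X$ and $Y$ \emph{touch} if $\dist(X,Y)\le1$. An \emph{$\ell$-box} is a connected component of the touching relation on the awake $\ell$-targets.
\end{definition}

As the game proceeds, boxes appear, grow and merge, but they never split. An awake target stays in its box even if its value drops to $0$. We write $|B|$ for the number of targets in the box $B$.

\begin{observation}
\label{obs:onebox}
For every vertex $y$ and level $\ell$, all awake $\ell$-targets that have an edge containing $y$ lie in the same $\ell$-box.
\end{observation}

\begin{definition}
Let $B$ be a set of $\ell$-targets. Its \emph{value} is $p(B)=\sum_{X\in B}p(X)$.

The \emph{gain} $g(x,B)$ of a free vertex $x$ is the sum of $p(X)$ over those $X\in B$ that have an edge which contains $x$ and is not $\ell$-critical. Let $g(B)$ be the maximum gain of a free vertex, or $0$ if no vertex is free. The \emph{potential} of $B$ is
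\[
\Psi(B)=p(B)+g(B).
\]
\end{definition}

The term $g(B)$ pays in advance for Maker's next move in $B$. Both $p(B)$ and $g(x,B)$ are sums over the targets of $B$, and $g(x,\{X\})\le p(X)$. This gives the next observation.

\begin{observation}
\label{obs:subadditive}
If $B$ and $B'$ are disjoint sets of $\ell$-targets, then $\Psi(B\cup B')\le\Psi(B)+\Psi(B')$. For a single target, $\Psi(\{X\})\le2p(X)$.
\end{observation}

The algorithm maintains the following invariant.

\begin{invariant}
Whenever it is Maker's turn:
\begin{description}
\item[$\inv_1$.] No target is lost.
\item[$\inv_2$.] For every level $\ell$, every $\ell$-box $B$ satisfies $\Psi(B)\le2|B|\,\Delta^{-7m_\ell}$.
\end{description}
\end{invariant}

\subsection{Algorithmic details}
\label{sub:details}

\noindent{\bf Procedure \textsf{Respond}$(y)$}, invoked after Maker claims a vertex $y$ of level $\ell$:
\begin{enumerate}
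\item Increase $c_\ell(e)$ by $1$ for every edge $e\ni y$. Update the critical edges, the levels and the values.
\item Update the awake targets and the boxes.
\item If no vertex is free, stop.
\item If some awake $\ell$-target has an edge containing $y$, let $B_y$ be its $\ell$-box, and claim a free vertex $x$ that maximizes $g(x,B_y)$. Otherwise claim any free vertex.
\end{enumerate}

The box $B_y$ is well defined by Observation \ref{obs:onebox}. We call it the \emph{active box} of the move. The vertex $x$ may have any level.

\subsection{Simplified algorithm for small hypergraphs}

When $L=1$, the targets are the single edges and the boxes are the components of $\Gamma$. The algorithm is then the Erd\H{o}s--Selfridge strategy, with a threshold of $t_1$ vertices, played in the component where Maker has just moved.

When $L=2$, the first level keeps the $1$-critical edges in small clusters, and the second level plays the Erd\H{o}s--Selfridge strategy around each cluster. This already covers hypergraphs of doubly exponential size. The difficulty described in the motivating example first arises when $L=3$, and it is the reason for waking a target when only half of its edges are exposed.

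\section{Analysis}
\label{section:analysis}

Section \ref{sub:sufficient} shows that $\inv_1$ is enough for Breaker to win. Section \ref{sub:size} uses $\inv_1$ to bound the size of a box. Sections \ref{sub:maker} and \ref{sub:breaker} follow the invariant through a move of each player, and Section \ref{sub:conclusion} completes the proof.

\subsection{A sufficient condition for Breaker's win}
\label{sub:sufficient}

\begin{claim}
\label{claim:sufficient}
If no target is ever lost, then Breaker wins.
\end{claim}
\begin{proof}
Every single edge is an $L$-target, so no edge becomes $L$-critical. Hence every move of Maker is an $\ell$-move for some $\ell\in\{1,\dots,L\}$. By Observation \ref{obs:counts}, an alive edge $e$ contains $\sum_\ell c_\ell(e)\le\sum_\ell t_\ell$ vertices of Maker. By Claim \ref{claim:parameters}(a), this is less than $|e|$. A dead edge contains a vertex of Breaker. So Maker never claims a whole edge.
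\end{proof}

\subsection{The size of a box}
\label{sub:size}

The next lemma is the only place where one level depends on the success of another.

\begin{lemma}
\label{lemma:size}
If no target is lost, then every $\ell$-box $B$ satisfies $|B|\le\Delta^{6m_\ell}$.
\end{lemma}
\begin{proof}
For $\ell=1$, Claims \ref{claim:count} and \ref{claim:parameters}(b) give $|B|\le n\Delta^{3m_1}\le\Delta^{4m_1}$.

Let $\ell\ge2$, and write $a,h,m,q$ for $a_\ell,h_\ell,m_\ell,q_\ell$. We choose targets $X_1,X_2,\dots$ from $B$, one at a time. After $j$ steps we will have the following.
\begin{enumerate}[(i)]
\item $\dist(X_i,X_{i'})\ge2\ell$ whenever $1\le i<i'\le j$.
\item The set $S_j=X_1\cup\dots\cup X_j$ is contained in a connected set $U_j$ of at most $j(2m+2\ell)$ edges.
\end{enumerate}
Let $X_1$ be any target of $B$, and let $U_1$ be a hull of $X_1$.

Suppose that $j$ targets have been chosen. Call a target $Y\in B$ \emph{near} if $\dist(Y,S_j)<2\ell$, and \emph{far} otherwise. We stop if $j=q$ or if all targets of $B$ are near.

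Otherwise $B$ contains a far target and also a near one, namely $X_1$. Since $B$ is connected under touching, some far target $Z$ touches some near target $Y$. Put $X_{j+1}=Z$, which preserves (i). Form $U_{j+1}$ by adding to $U_j$ a shortest path from $S_j$ to $Y$, a hull of $Y$ and a hull of $Z$. This set is connected because $\dist(Y,Z)\le1$. At most $(2\ell-1)+2m$ edges were added, so (ii) is preserved.

The process ends in one of two ways.

\smallskip\noindent
{\bf Case (a):} It reaches $j=q$.

Each $X_i$ is awake, so we can select $h$ edges of $X_i$ that are $\ell$-exposed. In total we select $qh=a_{\ell-1}$ edges. Any two of them are at distance at least $2\ell$, by the definition of a target if they come from the same $X_i$, and by (i) otherwise.

For each selected edge, pick an $(\ell-1)$-critical edge within distance $1$ of it, and let $X^*$ be the set of edges picked. The edges picked for two different selected edges are at distance at least $2\ell-2=2(\ell-1)\ge2$. In particular they are distinct, so $|X^*|=a_{\ell-1}$. The set $U_q\cup X^*$ is connected, and by (ii) and Claim \ref{claim:parameters}(c) it has at most
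\[
q(2m+2\ell)+qh\le m_{\ell-1}
\]
edges. Thus $X^*$ is an $(\ell-1)$-target, and it is lost. This contradicts the assumption, so this case does not occur.

\smallskip\noindent
{\bf Case (b):} It stops at some $j<q$, with all targets of $B$ near.

Every target of $B$ has an edge within distance $2\ell-1$ of $S_j$. By Observation \ref{obs:ball}, there are at most $qa\Delta^{2\ell-1}$ such edges. By Claim \ref{claim:count}, each of them is in at most $\Delta^{3m}$ targets. Since $q=\Delta^m$, $a\le m\le\Delta^m$ and $2\ell-1\le m$, we obtain
\[
|B|\le qa\,\Delta^{2\ell-1}\Delta^{3m}\le\Delta^{6m}. \qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:small}
If Invariant $\inv$ holds, then $\Psi(B)\le1/4$ for every box $B$.
\end{corollary}
\begin{proof}
For an $\ell$-box, Lemma \ref{lemma:size} and $\inv_2$ give $\Psi(B)\le2\Delta^{-m_\ell}$. Recall that $\Delta\ge2$ and $m_\ell\ge3$.
\end{proof}

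\subsection{Results of Maker moves}
\label{sub:maker}

In this subsection and the next, unprimed quantities refer to the position before Maker's move. One prime refers to the position after his move, and two primes refer to the position after Breaker's answer.

\begin{lemma}
\label{lemma:maker}
Suppose that Invariant $\inv$ holds and that Maker claims a vertex $y$. Then the following hold after the move.
\begin{enumerate}[(a)]
\item If there is an active box $B_y$, then it was also a box before the move, and $p'(B_y)\le\Psi(B_y)$.
\item No target is lost.
\item Every box other than the active box satisfies the inequality in $\inv_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell$ be the level of $y$. By $\inv_1$ there is no $L$-critical edge, so $\ell\le L$. The move can create critical edges only at level $\ell$. Hence it can wake targets only at level $\ell+1$, and the boxes of all other levels are unchanged.

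(a) The edges of a target are disjoint, so at most one of them contains $y$. By Observation \ref{obs:values}, the move doubles the value of each $\ell$-target that has an edge containing $y$, and that edge was not $\ell$-critical. The values of the other targets do not change. Since $y$ was free,
\[
p'(B_y)=p(B_y)+g(y,B_y)\le p(B_y)+g(B_y)=\Psi(B_y).
\]

(b) Suppose that $X$ is lost after the move. It was not lost before, so its value has changed. Thus $X$ is an $\ell$-target with an edge containing $y$. It is awake by Observation \ref{obs:exposed}, so $X\in B_y$. By (a) and Corollary \ref{cor:small},
\[
1=p'(X)\le p'(B_y)\le1/4,
\]
a contradiction.

(c) Let $B$ be a box of level $j$ that existed before the move and is not the active box. No edge of a target of $B$ changes its $j$-value or becomes $j$-critical. For $j\ne\ell$ this follows from Observation \ref{obs:values}, and for $j=\ell$ it follows from Observation \ref{obs:onebox}. The set of free vertices only shrinks, so $\Psi'(B)\le\Psi(B)$. This proves (c) at every level other than $\ell+1$.

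If $\ell<L$, let $B^*$ be an $(\ell+1)$-box after the move. It is a disjoint union of old $(\ell+1)$-boxes $B_1,\dots,B_r$ and a set $N$ of targets that have just woken, where possibly $r=0$ or $N=\emptyset$. By Observation \ref{obs:subadditive}, the previous paragraph, $\inv_2$ and Claim \ref{claim:wake},
\[
\Psi'(B^*)\le\sum_{i=1}^r\Psi(B_i)+\sum_{X\in N}2p'(X)
\le2\Big(\sum_{i=1}^r|B_i|+|N|\Big)\Delta^{-7m_{\ell+1}}
=2|B^*|\,\Delta^{-7m_{\ell+1}}. \qedhere
\]
\end{proof}

\subsection{Breaker moves}
\label{sub:breaker}

\begin{lemma}
\label{lemma:breaker}
Suppose that Invariant $\inv$ holds, that Maker claims $y$, and that Breaker answers with the vertex $x$ chosen by \textsf{Respond}$(y)$. Then Invariant $\inv$ holds again.
\end{lemma}
\begin{proof}
Breaker's move creates no critical edge. Hence it loses no target and changes no box, and $\inv_1$ follows from Lemma \ref{lemma:maker}(b). By Observation \ref{obs:values}, it increases no value and no gain. So every box other than the active box satisfies $\inv_2$, by Lemma \ref{lemma:maker}(c).

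Suppose that there is an active box $B_y$. Every target counted in $g'(x,B_y)$ has value $0$ after the move, and $g'(x,B_y)=g'(B_y)$ by the choice of $x$. Thus
\[
p''(B_y)\le p'(B_y)-g'(B_y)\qquad\text{and}\qquad g''(B_y)\le g'(B_y).
\]
Adding these inequalities and using Lemma \ref{lemma:maker}(a), we get $\Psi''(B_y)\le p'(B_y)\le\Psi(B_y)$. The box $B_y$ has the same targets as before Maker's move, so it satisfies $\inv_2$ as well.
\end{proof}

\subsection{Analysis conclusion}
\label{sub:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At the start of the game no edge is critical, so $\inv_1$ holds. The only boxes are $1$-boxes, and they satisfy $\inv_2$ by Claim \ref{claim:wake} and Observation \ref{obs:subadditive}.

Let Breaker follow Procedure \textsf{Respond}. By Lemma \ref{lemma:breaker} and induction, Invariant $\inv$ holds before every move of Maker. By Lemma \ref{lemma:maker}(b), no move of Maker loses a target. This includes his last move, which Breaker may have no chance to answer. Breaker therefore wins by Claim \ref{claim:sufficient}.
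\end{proof}

\section{Applying the algorithm}
\label{section:applications}

In a $k$-uniform hypergraph of maximum degree $D$, every edge intersects at most $k(D-1)+1\le kD$ edges, itself included. Taking $L=\log^*n$ and $\lambda=\lceil\log_2(kD)\rceil$ in Theorem \ref{thm:main} gives the bound stated in the abstract.

\begin{corollary}
\label{cor:logstar}
Let $k\ge2$. Breaker wins on every $k$-uniform hypergraph with $n$ edges and maximum degree $D$ such that $k\ge5^{\log^*n+2}\lceil\log_2(kD)\rceil$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:tower}]
Put $L=h+1$, $A=5^{L+2}$ and $\lambda=\lfloor k/A\rfloor$. Choose $k_0\ge2A$ such that $k\,2^{k/(2A)}\le2^\lambda$ for all $k\ge k_0$, and let $c_h=2^{1/k_0}$. Let $D\le c_h^k$ be the maximum degree.

If $k\ge k_0$, then $k\ge A\lambda$ and $kD\le k\,2^{k/(2A)}\le2^\lambda$. Moreover, $n\le\tow_h(k)\le\tow_h(2^\lambda)=\tow_L(\lambda)$. So Theorem \ref{thm:main} applies.

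If $k<k_0$, then $D<2$ and the edges are disjoint. Breaker wins by answering in the edge where Maker has just moved whenever that edge is alive, and playing arbitrarily otherwise.
\end{proof}

Read in the other direction, Theorem \ref{thm:main} is a lower bound on the size of a Maker win.

\begin{corollary}
\label{cor:counterexample}
Suppose that Maker wins on a $k$-uniform hypergraph of maximum degree $D$, where $k\ge2$. Put $\lambda=\lceil\log_2(kD)\rceil$ and $L=\lfloor\log_5(k/\lambda)\rfloor-2$. If $L\ge1$, then the hypergraph has more than $\tow_L(\lambda)$ edges.
\end{corollary}

If Conjecture \ref{conj} is false, then there are Maker wins with $k\to\infty$ and $D=2^{o(k)}$. Along any such sequence $L\to\infty$, so the number of edges eventually exceeds $\tow_h(k)$ for every fixed $h$.

Finally, we return to domination. In the \emph{Maker--Breaker domination game} \cite{DGPR}, Dominator and Staller alternately claim vertices of a graph, and Dominator wins if his vertices form a dominating set. The Erd\H{o}s--Selfridge theorem shows that he wins on every graph of minimum degree $\delta$ with fewer than $2^\delta$ vertices. See \cite{FGHR} for recent work on the smallest graphs of given minimum degree on which Staller wins. When the maximum degree is also controlled, far larger graphs are wins for Dominator.

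\begin{corollary}
Let $G$ be a graph of order $N$, minimum degree $\delta\ge1$ and maximum degree $d$. If $\delta+1\ge5^{\log^*N+2}\lceil\log_2(d^2+1)\rceil$, then Dominator wins on $G$ even as the second player.
\end{corollary}
\begin{proof}
Dominator plays as Breaker on the hypergraph of closed neighborhoods. It has at most $N$ edges, each of size at least $\delta+1$. Two closed neighborhoods intersect only if their centers are within distance $2$ in $G$, so each of them intersects at most $d^2+1$ closed neighborhoods. Theorem \ref{thm:main} applies with $L=\log^*N$ and $\lambda=\lceil\log_2(d^2+1)\rceil$.
\end{proof}

\section{Conclusions}
\label{section:conclusions}

Breaker wins up to exponential maximum degree on all hypergraphs whose size is bounded by a tower of fixed height. Conjecture \ref{conj} remains open, and Corollary \ref{cor:logstar} misses it by a factor of $2^{O(\log^*n)}$ in the exponent.

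This factor has two sources. First, the parameter $R_\ell$ grows by a factor of about $4$ from each level to the one before it. One factor of $2$ comes from waking a target when half of it is exposed, and the other from the connecting target $Y$ in Lemma \ref{lemma:size}. It would be interesting to avoid this loss and obtain a condition of the form $k\ge C\log^*n\cdot\log(kD)$.

Second, each level uses at least a constant times $\log(kD)$ new vertices of an edge. A proof of the full conjecture along these lines would need the levels to share these vertices. We have not tried to optimize the constants or the running time of the algorithm.

\end{document}
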